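# Every Yoneda structure comes from an augmented virtual equipment

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Yoneda structures of Street and Walters and the proarrow equipments of Wood are two settings for formal category theory. An equipment with presheaf objects gives rise to a Yoneda structure, but the converse has been obtained only under additional hypotheses, such as cocompleteness. We prove the converse in general. Every Yoneda structure on a 2-category is induced by an augmented virtual equipment, in the sense of Koudenburg, on that same 2-category. It is also induced by a proarrow equipment, if presheaf objects are required to classify only some of the proarrows.

Both results follow from an embedding theorem: a 2-category with a Yoneda structure embeds fully into the 2-category of categories in a presheaf topos, in such a way that Yoneda morphisms become dense functors and formal homs become actual homs. We also construct the initial augmented virtual double category inducing a given Yoneda structure, and we determine when admissibility can be recovered as the existence of a companion.

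## Introduction

Street and Walters [SW78] axiomatised the presheaf construction inside a 2-category. A Yoneda structure singles out 'admissible' objects and morphisms, to be thought of as the locally small ones. It supplies a morphism $y_A\colon A\to PA$ for each admissible object $A$, and a 'nerve' $B(f,1)\colon B\to PA$ for each admissible morphism $f\colon A\to B$ out of such an object. Wood [Woo82] axiomatised profunctors instead, and his equipments were later generalised to virtual equipments [CS10] and augmented virtual equipments [Kou20].

Koudenburg [Kou24] has shown that an augmented virtual equipment with suitable presheaf objects induces a Yoneda structure; see also [AM26] for presheaf objects in virtual equipments. This article concerns the converse question: *does every Yoneda structure come from an equipment?* The best answer known to us is that of Di Liberti and Loregian [DLL19]. They prove an equivalence between cocomplete Yoneda structures and a class of proarrow equipments, obtained as Kleisli bicategories of the presheaf construction. To our knowledge the general case has remained open.

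The difficulty is the following. A proarrow $A\nrightarrow B$ ought to be a morphism $j\colon B\to PA$. Two such morphisms cannot be composed in general, even when $A$ and $B$ are ordinary locally small categories. In a virtual double category one needs no composites, only cells $(j,k)\Rightarrow l$, and such a cell ought to be a map from $k$ into the hom $PA(j,l)$. But a Yoneda structure provides this hom only if $j$ is admissible. What is missing is a notion of *map into a hom that does not exist*.

The nullary cells introduced in [Kou20] are maps of exactly this kind. Our main result, Theorem 5.1, is that they can always be constructed. It shows that the axioms of Street and Walters are necessary and sufficient for their data to come from an augmented virtual equipment. No limits, colimits or pointwise extensions are assumed. Nullary cells are essential here: for the Yoneda structure of ordinary categories, no virtual equipment with all units will do (Example 1.5).

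To construct the cells we consider 'models', which are 2-functors into $\mathsf{Cat}$ that interpret the given nerves correctly. A nullary cell is then an operation on elements that is defined uniformly in all models. The main step, Proposition 3.2, shows that a generic element of a presheaf can be adjoined to any model, and computes the result.

Several ingredients have precedents. Evaluation on a category of models is the method of Barr's embedding theorem [Bar71], and Proposition 3.2 is an analogue of Lambek's functional completeness [Lam74]. Cells are read as terms in a context of elements by New and Licata [NL23]. Where all homs exist, producing multimorphisms from them is the problem solved for closed categories by Laplaza [Lap77].

### Outline

Section 1 recalls the two settings and defines what it means for an augmented virtual double category to realise a Yoneda structure. Models are introduced in Section 2 and generic elements in Section 3. The embedding theorem is proved in Section 4, and the main theorem in Section 5. In Section 6 we show that every Yoneda structure has a free realisation. Section 7 identifies the morphisms that have companions in it.

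## 1. Yoneda structures and their realisations

Throughout, $\mathcal C$ is a 2-category, assumed small after a change of universe if necessary. Composition of morphisms and whiskering in $\mathcal C$ are written by juxtaposition, and vertical composition of cells by a dot.

**1.1. Definition** (Street and Walters). *Yoneda data* on $\mathcal C$ consist of the following.

- A class of *admissible* morphisms, such that $fu$ is admissible whenever $f$ is. An object is admissible if its identity is. We call a morphism *strongly admissible* if both it and its source are admissible.
- For each admissible object $A$, an admissible morphism $y_A\colon A\to PA$.
- For each strongly admissible $f\colon A\to B$, a morphism $N_f=B(f,1)\colon B\to PA$ and a cell $\chi^f\colon y_A\Rightarrow N_ff$.

They form a *Yoneda structure* if the following axioms hold.

**(Y1)** The cell $\chi^f$ exhibits $N_f$ as a left extension of $y_A$ along $f$. That is, $\sigma\mapsto\sigma f\cdot\chi^f$ is a bijection from cells $N_f\Rightarrow l$ to cells $y_A\Rightarrow lf$.

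**(Y2)** For all $a\colon X\to A$ and $b\colon X\to B$, the assignment $\gamma\mapsto N_f\gamma\cdot\chi^fa$ is a bijection from cells $fa\Rightarrow b$ to cells $y_Aa\Rightarrow N_fb$.

**(Y3)** (i) The identity cell exhibits $\mathrm{id}_{PA}$ as a left extension of $y_A$ along $y_A$. (ii) If $A$ is admissible, $u\colon A\to X$ is any morphism and $k\colon X\to Z$ is strongly admissible, then $N_{y_Xu}\chi^ku\cdot\chi^{y_Xu}$ exhibits $N_{y_Xu}N_k$ as a left extension of $y_A$ along $ku$.

We often abbreviate $y_A$ to $y$.

Next we recall what we need from [Kou20]. An *augmented virtual double category* $\mathbb K$ has objects, vertical morphisms $A\to C$, horizontal morphisms $A\nrightarrow B$, and cells. A cell has two vertical sides, a possibly empty path $\underline H=(H_1,\dots,H_n)$ as horizontal source, and a path of length at most one as horizontal target. It is *unary* or *nullary* according as this length is one or zero.

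We write $\mathbb K_Z(\underline H;f,g)$ for the collection of nullary cells with horizontal source $\underline H$ and sides $f$ and $g$ into $Z$. Those with empty source are the cells of the *vertical 2-category* $V(\mathbb K)$.

Cells have an associative and unital composition $\psi\circ(\phi_1,\dots,\phi_n)$. It induces a horizontal composition $\phi\odot\psi$, written in diagrammatic order and defined for adjacent cells of which at least one is nullary. These satisfy the interchange laws
$$(\psi\circ\underline\phi)\odot(\psi'\circ\underline\phi')=(\psi\odot\psi')\circ(\underline\phi,\underline\phi'),\qquad \psi\circ(\dots,\phi\odot\phi',\dots)=\psi\circ(\dots,\phi,\phi',\dots).$$

A cell $\eta\in\mathbb K_Z(J;f,g)$ is *cartesian* if every cell in any $\mathbb K_Z(\underline H;fa,gb)$ equals $\eta\circ\xi$ for a unique unary $\xi$ with sides $a$ and $b$. Then $J$ is the *nullary restriction* $Z(f,g)$. Unary restrictions $K(f,g)$ are defined similarly. The restriction $Z(f,\mathrm{id})$ is the *companion* $f_*$ of $f$, and $Z$ is *unital* if $Z(\mathrm{id},\mathrm{id})$ exists.

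If all unary restrictions exist, $\mathbb K$ is an *augmented virtual equipment*. If moreover all units and horizontal composites exist, it is an *equipment*. Equipments are the double categorical form of Wood's proarrow equipments [Shu08].

We use the following facts from Sections 4, 5 and 9 of [Kou20].

- Restrictions are unique up to isomorphism, and composites of cartesian cells are cartesian.
- Locally full and faithful functors reflect cartesian cells and horizontal composites. All functors preserve companions.
- Let $\psi$ be the cartesian cell defining $f_*$, and write $\mathrm{id}_f=\psi\circ\phi$. Precomposition with $\phi$ is a bijection from $\mathbb K_Z(f_*;d,l)$ to the vertical cells $d\Rightarrow lf$.

**1.2. Definition** ([Kou20, Kou24]). A vertical morphism $y\colon A\to P$ is *dense* if, for every cartesian $\eta\in\mathbb K_P(J;y,g)$, all the maps
$$\eta\odot-\colon\ \mathbb K_P(\underline H;g,l)\longrightarrow\mathbb K_P\bigl((J,\underline H);y,l\bigr)$$
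are bijections. A dense morphism out of a unital object is a *Yoneda embedding* if it satisfies the *Yoneda axiom*: every $J\colon A\nrightarrow B$ is a nullary restriction $P(y,g)$.

Density says that $\eta$ defines $g$ as a left Kan extension of $y$ along $J$. This extension is automatically pointwise, because the restrictions of $\eta$ are again cartesian.

**1.3. Definition.** Let $y\colon A\to P$, $f\colon A\to B$ and $g\colon B\to P$. A vertical cell $\chi\colon y\Rightarrow gf$ is a *nerve cell* if all the maps
$$\mathbb K_B(\underline H;fa,b)\longrightarrow\mathbb K_P(\underline H;ya,gb),\qquad\psi\mapsto\psi^\sharp:=\chi a\odot(g\circ\psi),$$
are bijections.

**1.4. Definition.** A *realisation* of Yoneda data on $\mathcal C$ is an augmented virtual double category $\mathbb K$ with $V(\mathbb K)=\mathcal C$ such that:

- **(R1)** all nullary restrictions $PA(y_A,g)$ exist;
- **(R2)** every $\chi^f$ is a nerve cell;
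- **(R3)** every $y_A$ is dense;
- **(R4)** every $y_A$ satisfies the Yoneda axiom.

**1.5. Example.** Let $\mathcal C$ consist of large categories, and call $f\colon A\to B$ admissible if all the sets $B(fa,b)$ are small. The usual Yoneda structure is realised by the augmented virtual equipment of small-set-valued profunctors of [Kou20].

It has no realisation with all nullary restrictions. Indeed, suppose that $z\colon 1\to Z$ has a companion. By (R4) this is of the form $\mathsf{Set}(y_1,g)$. Considering cells with empty source gives $Z(z,z')\cong gz'$, which is small for every $z'$. This fails for suitable $z$ if $Z$ is not locally small.

The following is in essence the known direction of the comparison [Kou24]. We include the proof because it does not use (R4).

**1.6. Proposition.** *Suppose that $V(\mathbb K)=\mathcal C$ and that (R1)–(R3) hold. Then each strongly admissible $f\colon A\to B$ has the companion $PA(y_A,N_f)$, and the data form a Yoneda structure.*

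*Proof.* Let $\chi\colon y_A\Rightarrow gf$ be any nerve cell. The cartesian cell $\eta$ defining $PA(y_A,g)$ equals $\psi^\sharp$ for a unique $\psi$ with sides $f$ and $\mathrm{id}$. By interchange $(\psi\circ\xi)^\sharp=\eta\circ\xi$ for every unary $\xi$. Hence $\psi$ is cartesian, and defines a companion of $f$.

Write $\mathrm{id}_f=\psi\circ\phi$. For $\sigma\colon g\Rightarrow l$ we have
$$(\eta\odot\sigma)\circ\phi=(\mathrm{id}_f)^\sharp\odot\sigma f=\sigma f\cdot\chi.$$
The left-hand side depends bijectively on $\sigma$, by density and the property of $\phi$ recalled above. So $\chi$ exhibits $g$ as a left extension.

This proves (Y1). The identity cell of $y_A$ is a nerve cell. So is the cell in (Y3)(ii), since its map $(-)^\sharp$ is the composite of those for $\chi^k$ and $\chi^{y_Xu}$. This proves (Y3). Finally (Y2) is the case of (R2) in which $\underline H$ is empty. ∎

Thus in a realisation the admissible objects are unital, the $y_A$ are Yoneda embeddings, and $N_f$ classifies $f_*$.

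## 2. Models of a Yoneda structure

In this section and the next two we fix a Yoneda structure on $\mathcal C$. For a 2-functor $G\colon\mathcal C\to\mathsf{Cat}$ we write $hz$ for $(Gh)(z)$, and $\omega_z$ for the component of $G\omega$ at $z$.

**2.1. Definition.** A *model* is a 2-functor $G\colon\mathcal C\to\mathsf{Cat}$ such that, for all strongly admissible $f\colon A\to B$ and all $a\in GA$ and $b\in GB$, the map
$$GB(fa,b)\longrightarrow GPA(ya,N_fb),\qquad\gamma\mapsto\gamma^\sharp:=N_f\gamma\circ\chi^f_a,$$
is a bijection. We denote its inverse by $(-)^\flat$. A *morphism of models* is a 2-natural transformation.

**2.2. Example.** Axiom (Y2) says that the representable 2-functors $\mathcal C(X,-)$ are models. By the Yoneda lemma, morphisms $\mathcal C(X,-)\to G$ correspond to objects of $GX$. With $\mathbf 2=(0\to1)$, the 2-functor $\mathbf 2\times\mathcal C(X,-)$ is a model as well, and morphisms from it to $G$ correspond to arrows of $GX$.

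By (Y1) and (Y3)(i) there is a unique cell $\iota\colon\mathrm{id}_{PA}\Rightarrow N_y$ with $\iota y=\chi^y$, and it is invertible.

Let $f\colon A\to Z$ and $f'\colon A\to Z'$ be strongly admissible, and consider $h\colon Z\to Z'$ and $\alpha\colon f'\Rightarrow hf$. By (Y1) there is a unique cell
$$\bar\alpha\colon N_f\Rightarrow N_{f'}h\qquad\text{with}\qquad\bar\alpha f\cdot\chi^f=N_{f'}\alpha\cdot\chi^{f'}.$$

**2.3. Lemma.**

(a) *We have $\overline{\mathrm{id}_f}=\mathrm{id}$ and $\overline{h'\alpha\cdot\alpha'}=\overline{\alpha'}h\cdot\bar\alpha$. For $\omega\colon h\Rightarrow h'$ we have $\overline{\omega f\cdot\alpha}=N_{f'}\omega\cdot\bar\alpha$.*

(b) *We have $\overline{\chi^f}=\iota N_f$. For $u$ and $k$ as in (Y3)(ii), the cell $\overline{\chi^ku}\colon N_{ku}\Rightarrow N_{y_Xu}N_k$ is invertible.*

(c) *For arrows $\gamma\colon fa\to z$ and $v\colon hz\to z'$ in a model,*
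$$(v\circ h\gamma\circ\alpha_a)^\sharp=N_{f'}v\circ\bar\alpha_z\circ\gamma^\sharp.$$

*Proof.* The two sides of each equation in (a) and (b) agree after pasting with $\chi^f$, so they are equal by (Y1). The cell $\overline{\chi^ku}$ is the comparison between two left extensions of $y_A$ along $ku$, so it is invertible. For (c), the definition and the naturality of $\bar\alpha$ give
$$N_{f'}h\gamma\circ N_{f'}\alpha_a\circ\chi^{f'}_a=N_{f'}h\gamma\circ\bar\alpha_{fa}\circ\chi^f_a=\bar\alpha_z\circ N_f\gamma\circ\chi^f_a.\qquad∎$$

## 3. Generic elements

Fix a model $G$, an admissible object $A$ and an object $p\in GPA$. By an *element* of $p$ we mean an object $a\in GA$ together with an arrow $ya\to p$. We will adjoin an element to $G$ freely.

The new objects are the $fa$, for $f\colon A\to Z$, and the task is to describe the arrows $fa\to z$ into old objects. For admissible $f$ the nerve $N_f$ tells us what these should be. For all other $f$ we generate them freely.

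We first describe the operations that act on such arrows. Consider triples $(Z,f,z)$ with $f\colon A\to Z$ and $z\in GZ$. A morphism $(Z,f,z)\to(Z',f',z')$ is a triple
$$(h\colon Z\to Z',\quad\alpha\colon f'\Rightarrow hf,\quad v\colon hz\to z'),$$
and composition is given by $(h',\alpha',v')(h,\alpha,v)=(h'h,\ h'\alpha\cdot\alpha',\ v'\circ h'v)$. For every cell $\omega\colon h\Rightarrow h'$ we identify the parallel morphisms
$$(h,\alpha,v\circ\omega_z)\sim(h',\omega f\cdot\alpha,v).\tag{1}$$
Composing such a pair on either side with a morphism whose first component is $k$ gives a pair of the same form, for $k\omega$ or $\omega k$. So the equivalence relation generated by (1) is a congruence. We denote the quotient category by $\mathcal T$.

**3.1. Lemma.** *Every functor $M\colon\mathcal T\to\mathsf{Set}$ determines a 2-functor $G_M\colon\mathcal C\to\mathsf{Cat}$ containing $\mathcal C(A,-)$ and $G$. The category $G_MZ$ is the disjoint union of $\mathcal C(A,Z)$ and $GZ$, together with a set $M(Z,f,z)$ of arrows from each $f\in\mathcal C(A,Z)$ to each $z\in GZ$.*

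*Let $t\colon G\to H$ be 2-natural and let $a\in HA$. Extensions of $t$ to $G_M$ that send $\mathrm{id}_A$ to $a$ correspond bijectively to natural transformations $M\Rightarrow L$, where*
$$L(Z,f,z)=HZ(fa,tz),\qquad L(h,\alpha,v)(\gamma)=tv\circ h\gamma\circ\alpha_a.$$

*Proof.* Composition with the new arrows is given by the maps $M(\mathrm{id},\alpha,v)$, and $h\colon Z\to Z'$ acts on them by $M(h,\mathrm{id},\mathrm{id})$. The composition law of $\mathcal T$ makes each $G_Mh$ a functor, depending functorially on $h$. A cell $\omega$ acts with components $\omega f$ and $\omega_z$. These are natural with respect to the new arrows by (1).

The functor $L$ respects (1) because $H\omega$ is natural. An extension of $t$ is determined on $\mathcal C(A,-)$ by $a$. What remains is a family of maps $M(Z,f,z)\to L(Z,f,z)$ commuting with the morphisms $(\mathrm{id},\alpha,v)$ and $(h,\mathrm{id},\mathrm{id})$. These morphisms generate $\mathcal T$. ∎

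Let $\mathcal A\subseteq\mathcal T$ be the full subcategory of the triples with $f$ admissible. By Lemma 2.3(a), the formulas
$$M_0(Z,f,z)=GPA(p,N_fz),\qquad M_0(h,\alpha,v)(r)=N_{f'}v\circ\bar\alpha_z\circ r$$
define a functor $M_0\colon\mathcal A\to\mathsf{Set}$. Let $M$ be its left Kan extension to $\mathcal T$. Since $\mathcal A$ is full, we may identify the restriction of $M$ to $\mathcal A$ with $M_0$. We put
$$G\langle p\rangle:=G_M.$$

For admissible $f$ and $r\colon p\to N_fz$, we write $[r]\colon f\to z$ for the corresponding arrow of $G\langle p\rangle Z$. The *generic element* of $p$ is
$$a_p:=\mathrm{id}_A\in G\langle p\rangle A,\qquad x_p:=[\iota_p]\colon ya_p\to p.$$

**3.2. Proposition.**

(a) *The 2-functor $G\langle p\rangle$ is a model.*

(b) *For $q\in GPA$, every arrow $ya_p\to q$ of $G\langle p\rangle$ equals $r\circ x_p$ for a unique $r\colon p\to q$ in $G$.*

(c) *Let $t\colon G\to H$ be a morphism of models and let $x\colon ya\to tp$ be an element of $tp$. There is a unique extension $\tilde t\colon G\langle p\rangle\to H$ of $t$ with $\tilde ta_p=a$ and $\tilde tx_p=x$. It satisfies $\tilde t[r]=(tr\circ x)^\flat$.*

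*Proof.* (a) Let $k\colon X\to Z$ be strongly admissible, and take objects $u\in G\langle p\rangle X$ and $z\in G\langle p\rangle Z$. We must show that $(-)^\sharp$ is a bijection from arrows $ku\to z$ to arrows $y_Xu\to N_kz$.

If $u$ and $z$ both lie in $G$, or both in $\mathcal C(A,-)$, this holds because these are models. If $u$ lies in $G$ and $z$ in $\mathcal C(A,-)$, both sets are empty. In the remaining case $u\colon A\to X$ and $z\in GZ$, and the map is
$$M(N_k,\chi^ku,\mathrm{id})\colon\ M(Z,ku,z)\longrightarrow M(PX,y_Xu,N_kz).$$
Both $ku$ and $y_Xu$ are admissible, because $k$ and $y_X$ are. So this map is composition with the component at $z$ of $\overline{\chi^ku}$, which is invertible by Lemma 2.3(b).

(b) The arrows $ya_p\to q$ are the $[s]$ with $s\colon p\to N_yq$. We have
$$r\circ x_p=[N_yr\circ\iota_p]=[\iota_q\circ r],\tag{2}$$
and $\iota_q$ is invertible.

(c) Let $f$ be admissible and $r\colon p\to N_fz$. By Lemma 2.3(b) and (2),
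$$[r]^\sharp=M(N_f,\chi^f,\mathrm{id})[r]=[\iota_{N_fz}\circ r]=r\circ x_p.$$
So any extension as in the statement satisfies $\tilde t[r]=(tr\circ x)^\flat$.

By Lemma 3.1 and the universal property of $M$, extensions sending $a_p$ to $a$ correspond to transformations $M_0\Rightarrow L|_{\mathcal A}$. This gives uniqueness. For existence, the maps $r\mapsto(tr\circ x)^\flat$ form such a transformation by Lemma 2.3(c). The resulting extension sends $x_p$ to $x$, because
$$x^\sharp=N_yx\circ\iota_{ya}=\iota_{tp}\circ x.\qquad∎$$

## 4. The embedding theorem

For a small category $\mathcal M$, the 2-category $[\mathcal M,\mathsf{Cat}]$ of functors, natural transformations and modifications is the 2-category of categories internal to the presheaf topos $[\mathcal M,\mathsf{Set}]$. We write $A_G$ for the value of such an internal category at $G\in\mathcal M$. For $t\colon G\to H$, we denote the transition functor $A_G\to A_H$ by $t$ as well.

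**4.1. Definition.** A morphism $y\colon A\to P$ of $[\mathcal M,\mathsf{Cat}]$ is *internally dense* if the following holds for all $G\in\mathcal M$ and $p,q\in P_G$. Suppose that to each $t\colon G\to H$, $a\in A_H$ and $x\colon ya\to tp$ there is assigned an arrow $\theta(t,a,x)\colon ya\to tq$, naturally in $a$ and compatibly with the transition functors. Then there is a unique $r\colon p\to q$ such that $\theta(t,a,x)=tr\circ x$ for all $(t,a,x)$.

This is the statement, interpreted in the topos, that $p\mapsto P(y-,p)$ is full and faithful.

Choose an infinite cardinal $\kappa$ bounding the number of cells of $\mathcal C$. Let $\mathcal M$ be a small full subcategory of the category of models, equivalent to that of all models with at most $\kappa$ arrows in total. Up to isomorphism, $\mathcal M$ contains the models of Example 2.2 and is closed under $G\mapsto G\langle p\rangle$. Evaluation gives a 2-functor
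$$E\colon\mathcal C\to[\mathcal M,\mathsf{Cat}],\qquad(EZ)_G=GZ.$$

**4.2. Theorem.** *The 2-functor $E$ has the following properties.*

- **(E1)** *It is an isomorphism on hom-categories.*
- **(E2)** *For strongly admissible $f\colon A\to B$, the cell $E\chi^f$ induces bijections $(EB)_G(fa,b)\cong(EPA)_G(ya,N_fb)$.*
- **(E3)** *Each $Ey_A$ is internally dense.*

*Proof.* (E1) Let $X$ and $Z$ be any objects and put $R=\mathcal C(X,-)$. Evaluating at $\mathrm{id}_X\in RX$ shows that $E$ is injective on morphisms $X\to Z$ and on the cells between them.

Given $\Psi\colon EX\to EZ$, put $f=\Psi_R(\mathrm{id}_X)$. Naturality with respect to the morphisms $R\to G$ gives $\Psi_G(a)=fa$ for all objects $a$.

Next let $\gamma=(0\to1,\mathrm{id})$ be the universal arrow of $(\mathbf 2\times R)X$. Its image under $\Psi$ is $(0\to1,\omega)$ for some $\omega\colon f\Rightarrow f$. The projection $\mathbf 2\times R\to R$ sends $\gamma$ to an identity, so $\omega=\mathrm{id}$ and $\Psi(\gamma)=f\gamma$. Every arrow of every $GX$ is an image of $\gamma$, and hence $\Psi=Ef$.

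In the same way, a modification $Ef\Rightarrow Eg$ is the image under $E$ of its component at $\mathrm{id}_X\in RX$.

(E2) This is the definition of a model.

(E3) Let $\theta$ be as in Definition 4.1, and let $i\colon G\to G\langle p\rangle$ be the inclusion. By Proposition 3.2(b) there is a unique $r\colon p\to q$ with $\theta(i,a_p,x_p)=r\circ x_p$. Given $(t,a,x)$, apply the morphism $\tilde t$ of Proposition 3.2(c) to this equation. The result is $\theta(t,a,x)=tr\circ x$. ∎

**4.3. Example.** The representable models alone would not give (E3). Let $\mathcal C$ consist of 2-categories, 2-functors and 2-natural transformations, with its usual Yoneda structure. Take $A=1$, so that $PA=\mathsf{Cat}$. In a model $\mathcal C(X,-)$, an element of a small category $p$ is a family of objects of $p$ indexed by the connected components of $X$. Hence every function $\operatorname{ob}p\to\operatorname{ob}q$ gives a family $\theta$, whether or not it underlies a functor. Compare the failure of this Yoneda structure to be good in the sense of [Web07], which is discussed in Remark 9 of [Wal18].

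## 5. Realising Yoneda structures

Let $\mathcal E=[\mathcal M,\mathsf{Set}]$. Internal categories, functors and profunctors in $\mathcal E$ form an equipment $\mathsf{Prof}(\mathcal E)$ whose vertical 2-category is $[\mathcal M,\mathsf{Cat}]$; see Sections 2, 4 and 7 of [Kou20].

A horizontal morphism $J\colon A\nrightarrow B$ consists of profunctors $J_G\colon A_G^{\mathrm{op}}\times B_G\to\mathsf{Set}$ together with transition maps. A nullary cell with source $\underline H$ and sides $f$ and $g$ assigns an arrow $fb_0\to gb_n$ to each $G$ and each string of elements $\xi_i\in(H_i)_G(b_{i-1},b_i)$. The assignment must be equivariant in all the $b_i$ and compatible with transition maps. The restriction $Z(f,g)$ consists of the hom-sets $Z_G(fa,gb)$, and its cartesian cell sends each arrow to itself.

**5.1. Theorem.** *For Yoneda data on a 2-category $\mathcal C$ the following are equivalent.*

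(a) *They form a Yoneda structure.*

(b) *There are a small category $\mathcal M$ and a 2-functor $E\colon\mathcal C\to[\mathcal M,\mathsf{Cat}]$ satisfying (E1)–(E3).*

(c) *There is an equipment $\mathbb L$ with $V(\mathbb L)=\mathcal C$ in which every $y_A$ is dense and every $\chi^f$ is a nerve cell.*

(d) *They are realised by an augmented virtual equipment in which every admissible morphism has a companion.*

(e) *They have a realisation.*

*Proof.* Theorem 4.2 gives (a)⇒(b), the implication (d)⇒(e) is trivial, and Proposition 1.6 gives (e)⇒(a).

(b)⇒(c). Let $\mathbb L$ have the objects and vertical morphisms of $\mathcal C$. Its horizontal morphisms $A\nrightarrow B$ are all internal profunctors $EA\nrightarrow EB$, and its cells are those of $\mathsf{Prof}(\mathcal E)$. It inherits all restrictions, units and composites. By (E1) we have $V(\mathbb L)=\mathcal C$. By (E2), the cell $\chi^f$ induces an isomorphism $B(f,\mathrm{id})\cong PA(y,N_f)$, so it is a nerve cell.

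For density it suffices to consider the standard cartesian cell $\eta$ of $J=PA(y,g)$. Let $\phi\in\mathbb L_{PA}((J,\underline H);y,l)$. Fix $G$ and a string $\underline\xi$ of elements of $\underline H$ from $b_0$ to $b_n$. Applying (E3) to $\theta(t,a,x)=\phi(x,t\underline\xi)$ gives a unique arrow $\phi'(\underline\xi)\colon gb_0\to lb_n$ such that
$$\phi(x,t\underline\xi)=t\phi'(\underline\xi)\circ x\qquad\text{for all }t,a,x.\tag{3}$$

By the uniqueness in (E3), two parallel arrows are equal if they have the same composites with all such $x$. Through (3), the equivariance of $\phi'$ and its compatibility with transition maps therefore follow from those of $\phi$. For instance, let $v\colon b\to b_0$, and let $v^*$ denote its action on the first element of the string. Then
$$t\phi'(v^*\underline\xi)\circ x=\phi\bigl(x,t(v^*\underline\xi)\bigr)=\phi\bigl(t(gv)\circ x,t\underline\xi\bigr)=t\bigl(\phi'(\underline\xi)\circ gv\bigr)\circ x.$$
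If $\underline H$ is empty, the naturality of $\phi'$ follows in the same way from $\phi(gv\circ x)=lv\circ\phi(x)$.

So $\phi'$ is a cell, and (3) says that it is the unique cell with $\phi=\eta\odot\phi'$.

(c)⇒(d). Let $\mathbb K\subseteq\mathbb L$ contain all objects and vertical morphisms, the horizontal morphisms isomorphic to some $Z(f,g)$ with $f$ admissible, and all cells whose boundaries consist of these. In particular it keeps the nullary cells into objects whose units have been discarded, so that $V(\mathbb K)=\mathcal C$.

The inclusion reflects cartesian cells. We have $Z(f,g)(u,v)\cong Z(fu,gv)$, with $fu$ admissible, so $\mathbb K$ has all unary restrictions. It has the companions of admissible morphisms, and it satisfies (R1) because $y_A$ is admissible.

Condition (R2) is inherited from $\mathbb L$. So is (R3), since the restrictions $PA(y,g)$ of $\mathbb K$ are those of $\mathbb L$. Finally, if $A$ and $f\colon A\to Z$ are admissible, then $Z(f,g)\cong PA(y,N_fg)$ by (R2). This is (R4). ∎

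In (c), the objects $PA$ classify the proarrows out of $A$ that lie in $\mathbb K$. By Example 1.5 they cannot in general be made to classify all proarrows.

## 6. The free realisation

We return to a fixed Yoneda structure and the evaluation 2-functor $E$ of Section 4. In this section we show that the cells obtained from $E$ are the freely generated ones.

**6.1. Definition.** Let $\mathbb F$ have the objects and vertical morphisms of $\mathcal C$. For admissible $A$, its horizontal morphisms $A\nrightarrow B$ are the morphisms $j\colon B\to PA$ of $\mathcal C$. There are no other horizontal morphisms. Its cells are those of $\mathsf{Prof}(\mathcal E)$, where $j$ stands for the internal profunctor $PA(y,j)$. We write $\tau_j\in\mathbb F_{PA}(j;y,j)$ for the standard cartesian cell.

As in the proof of Theorem 5.1, $\mathbb F$ is a realisation. Its unital objects are exactly the admissible ones, since no other object is the source of a horizontal morphism.

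Let $\underline j=(j_1,\dots,j_n)$ be a path in $\mathbb F$, with $j_i\colon A_i\to PA_{i-1}$. A *$\underline j$-chain* in a model $G$ consists of objects $a_i\in GA_i$ and arrows $x_i\colon ya_{i-1}\to j_ia_i$. Start with $\mathcal C(A_n,-)$ and $a_n=\mathrm{id}$, and adjoin generic elements of $j_na_n,\dots,j_1a_1$ in turn. By Proposition 3.2(c) this gives a model $F_{\underline j}\in\mathcal M$ with a universal $\underline j$-chain.

Any realisation $\mathbb K$ also gives models. For a path $\underline J$ through objects $A_0,\dots,A_n$, let $G^{\mathbb K}_{\underline J}Z$ have as objects the pairs $(i,f\colon A_i\to Z)$. Its arrows $(i,f)\to(i',g)$ are the cells in $\mathbb K_Z((J_{i+1},\dots,J_{i'});f,g)$ if $i\le i'$, and there are none if $i>i'$. Composition is $\odot$, and $\mathcal C$ acts by whiskering. This is a 2-functor by interchange, and a model by (R2).

If $J_i=PA_{i-1}(y,j_i)$ for all $i$, then the objects $(i,\mathrm{id})$ and the cartesian cells form a $\underline j$-chain in this model.

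**6.2. Lemma.** *The chain-preserving morphism $s\colon F_{\underline j}\to G^{\mathbb F}_{\underline j}$ is an isomorphism.*

*Proof.* Evaluating cells at segments of the universal chain defines a chain-preserving morphism $\mathrm{ev}\colon G^{\mathbb F}_{\underline j}\to F_{\underline j}$. By universality $\mathrm{ev}\circ s=\mathrm{id}$. It remains to show that $s$ is surjective, which is clear on objects.

A nullary cell $\phi$ with source $\underline j$ is determined by $\mathrm{ev}(\phi)$, because every $\underline j$-chain is an image of the universal one. Since $\phi$ and $s(\mathrm{ev}(\phi))$ have the same evaluation, they are equal.

Now let $\underline j'$ be a segment of $\underline j$. The same argument shows that the cells with source $\underline j'$ lie in the image of $F_{\underline j'}\to G^{\mathbb F}_{\underline j'}\to G^{\mathbb F}_{\underline j}$. This composite factors through $s$, by universality. ∎

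**6.3. Theorem.** *Let $\mathbb K$ be any realisation, and choose cartesian cells $\eta_j\in\mathbb K_{PA}(\hat\jmath\,;y,j)$ for all $j\colon B\to PA$. There is a unique functor $\Phi\colon\mathbb F\to\mathbb K$ that is the identity on $\mathcal C$ and sends each $\tau_j$ to $\eta_j$.*

*Proof.* Put $\Phi j=\hat\jmath$. By Lemma 6.2, for each path $\underline j$ there is a unique chain-preserving morphism
$$\Phi_{\underline j}\colon G^{\mathbb F}_{\underline j}\to G^{\mathbb K}_{\Phi\underline j}.$$
A functor as in the statement induces such a morphism, so on nullary cells it must be given by the $\Phi_{\underline j}$. On a unary cell $\xi$ with target $j$ it must be given by
$$\eta_j\circ\Phi\xi=\Phi(\tau_j\circ\xi).\tag{4}$$
This proves uniqueness, and we take it as the definition of $\Phi$.

By their uniqueness, the $\Phi_{\underline j}$ are compatible with inclusions of segments. Hence $\Phi$ fixes vertical cells, and it preserves whiskering $h\circ-$ and horizontal composition of nullary cells. It preserves identity cells by (4). It also preserves horizontal composites of a unary cell $\xi$ with a nullary cell $\nu$, by (4) and the identities
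$$\tau_j\circ(\nu\odot\xi)=(y\circ\nu)\odot(\tau_j\circ\xi),\qquad\tau_j\circ(\xi\odot\nu)=(\tau_j\circ\xi)\odot(j\circ\nu).$$

Now consider a general composite $\psi\circ\underline\xi$. By (4) we may assume that $\psi$ is nullary.

Suppose first that $\psi$ has a non-empty source $\underline j$. By interchange we can absorb each nullary cell of $\underline\xi$ into a neighbouring unary one, so we may assume that all cells of $\underline\xi$ are unary. Let $\underline k$ be the concatenation of their sources. Precomposition with segments of $\underline\xi$ defines a morphism of models $G^{\mathbb F}_{\underline j}\to G^{\mathbb F}_{\underline k}$. Likewise $\Phi\underline\xi$ defines a morphism $G^{\mathbb K}_{\Phi\underline j}\to G^{\mathbb K}_{\Phi\underline k}$.

The square formed by these two morphisms with $\Phi_{\underline j}$ and $\Phi_{\underline k}$ commutes on the chain, by (4). It therefore commutes, by Lemma 6.2. Thus $\Phi(\psi\circ\underline\xi)=\Phi\psi\circ\Phi\underline\xi$.

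Otherwise $\psi\colon f\Rightarrow g$ is vertical and all cells of $\underline\xi$ are nullary. Let $\nu$ be their horizontal composite and $a$ its left side. Then $\psi\circ\underline\xi=\psi a\odot(g\circ\nu)$, which is preserved. ∎

In particular, $\mathbb F$ does not depend on the choice of $\kappa$, up to isomorphism.

## 7. Recovering the admissible morphisms

Strongly admissible morphisms have companions in every realisation. In this last section we determine which other morphisms are forced to have them.

**7.1. Definition.** Let $A$ be admissible. A morphism $f\colon A\to Z$ is a *lax retract* of an admissible $k\colon A\to W$ if there are morphisms $h\colon W\to Z$ and $g\colon Z\to W$ and cells
$$\alpha\colon f\Rightarrow hk,\qquad\beta\colon k\Rightarrow gf,\qquad\varepsilon\colon hg\Rightarrow\mathrm{id}_Z$$
with $\varepsilon f\cdot h\beta\cdot\alpha=\mathrm{id}_f$. It is a *split* lax retract if these can be chosen so that the cell
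$$e:=N_kg\varepsilon\cdot\bigl(\overline{g\alpha\cdot\beta}\bigr)g\colon\ N_kg\Rightarrow N_kg$$
is a split idempotent in $\mathcal C(Z,PA)$. The Yoneda structure is *saturated* if all such split lax retracts are admissible.

These cells induce maps of internal profunctors
$$R\colon W(k,g)\to Z(f,\mathrm{id}),\quad R\gamma=\varepsilon_z\circ h\gamma\circ\alpha_a,\qquad\quad S\colon Z(f,\mathrm{id})\to W(k,g),\quad S\delta=g\delta\circ\beta_a.$$
The equation in the definition gives $RS=\mathrm{id}$, and Lemma 2.3(c) gives
$$(SR\gamma)^\sharp=e_z\circ\gamma^\sharp.\tag{5}$$

**7.2. Theorem.** *For $A$ admissible and $f\colon A\to Z$ the following are equivalent.*

(a) *The morphism $f$ has a companion in every realisation.*

(b) *The morphism $f$ has a companion in $\mathbb F$.*

(c) *The morphism $f$ is a split lax retract of an admissible morphism.*

*Proof.* Functors preserve companions, so (a) and (b) are equivalent by Theorem 6.3. The functor $\mathbb F\to\mathsf{Prof}(\mathcal E)$ preserves and reflects companions. Hence (b) holds precisely if there is an isomorphism of internal profunctors $\mu\colon PA(y,j)\to Z(f,\mathrm{id})$ for some $j\colon Z\to PA$.

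Assume (c), and let $e$ split through $j$. By (5), both $Z(f,\mathrm{id})$ and $PA(y,j)$ split the idempotent $SR$, so they are isomorphic.

Conversely, let $\mu$ be given. Consider the generic element $x_p$ for $G=\mathcal C(Z,-)$ and $p=j$. The arrow $\mu(x_p)$ belongs to $M(Z,f,\mathrm{id}_Z)$. By the colimit formula for the left Kan extension $M$, it is of the form $M(h,\alpha,\varepsilon)[\sigma]$, where
$$(h,\alpha,\varepsilon)\colon(W,k,g)\to(Z,f,\mathrm{id}_Z)$$
is a morphism of $\mathcal T$, the morphism $k$ is admissible, and $\sigma\colon j\Rightarrow N_kg$. Define $R$ by the formula above. By Proposition 3.2(c), in every model of $\mathcal M$ we have
$$\mu(x)=R\bigl((\sigma_z\circ x)^\flat\bigr)\qquad\text{for all }x\colon ya\to jz.\tag{6}$$

In the model $\mathcal C(A,-)$ put
$$\chi=\mu^{-1}(\mathrm{id}_f)\colon y\Rightarrow jf,\qquad\beta=(\sigma f\cdot\chi)^\flat\colon k\Rightarrow gf.$$
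By (6) we have $\varepsilon f\cdot h\beta\cdot\alpha=\mu(\chi)=\mathrm{id}_f$, so $f$ is a lax retract of $k$. Naturality gives $\mu^{-1}(\delta)=j\delta\circ\chi_a$ for every $\delta\colon fa\to z$, and therefore
$$(S\delta)^\sharp=N_kg\delta\circ\sigma_{fa}\circ\chi_a=\sigma_z\circ\mu^{-1}(\delta).\tag{7}$$

By density, the map $PA(y,N_kg)\to PA(y,j)$ given by $x\mapsto\mu^{-1}R(x^\flat)$ is composition with a unique cell $\rho\colon N_kg\Rightarrow j$. By (6), the cell $\rho\cdot\sigma$ acts as the identity on $PA(y,j)$. By (7) and (5), the cell $\sigma\cdot\rho$ acts as $e$ does on $PA(y,N_kg)$. Using density once more, we conclude that $\rho\cdot\sigma=\mathrm{id}$ and $\sigma\cdot\rho=e$. ∎

**7.3. Corollary.** *A Yoneda structure has a realisation in which the morphisms with companions are exactly the strongly admissible ones if and only if it is saturated. In that case $\mathbb F$ is such a realisation.*

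*Proof.* In $\mathbb F$ only morphisms with admissible source can have companions. Now apply Theorem 7.2 and Proposition 1.6. ∎

**7.4. Example.** The Yoneda structure of Example 1.5 is saturated, by Theorem 7.2: in its realisation by profunctors, only admissible functors have companions.

Not every Yoneda structure is saturated. Any left adjoint $f\dashv g$ with admissible source $A$ is a split lax retract of $\mathrm{id}_A$. To see this take $h=f$ and $\alpha=\mathrm{id}$, and let $\beta$ and $\varepsilon$ be the unit and counit. Then $SR=\mathrm{id}$, so that $e=\mathrm{id}$ by (5) and density.

Now modify Example 1.5 by keeping only those admissible functors whose target is locally small or is one of the categories $PA$. This is again a Yoneda structure, with the same admissible objects. Let $Z$ be a category that is not locally small, and that has an initial object but no terminal object. The functor $1\to Z$ picking out the initial object is a left adjoint. It therefore has a companion in every realisation, although it is no longer admissible.

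## References

[AM26] N. Arkor and D. McDermott, *Presheaves and cocompletions in formal category theory*, arXiv:2604.22370.

[Bar71] M. Barr, *Exact categories*, in: Exact categories and categories of sheaves, Lecture Notes in Math. 236, Springer, 1971.

[CS10] G. S. H. Cruttwell and M. A. Shulman, *A unified framework for generalized multicategories*, Theory Appl. Categ. 24 (2010), 580–655.

[DLL19] I. Di Liberti and F. Loregian, *On the unicity of formal category theories*, arXiv:1901.01594.

[Kou20] S. R. Koudenburg, *Augmented virtual double categories*, Theory Appl. Categ. 35 (2020), no. 10; arXiv:1910.11189.

[Kou24] S. R. Koudenburg, *Formal category theory in augmented virtual double categories*, Theory Appl. Categ. 41 (2024); arXiv:2205.04890.

[Lam74] J. Lambek, *Functional completeness of cartesian categories*, Ann. Math. Logic 6 (1974), 259–292.

[Lap77] M. L. Laplaza, *Embedding of closed categories into monoidal closed categories*, Trans. Amer. Math. Soc. 233 (1977), 85–91.

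[NL23] M. S. New and D. R. Licata, *A formal logic for formal category theory*, in: Foundations of Software Science and Computation Structures, Springer, 2023.

[Shu08] M. Shulman, *Framed bicategories and monoidal fibrations*, Theory Appl. Categ. 20 (2008), 650–738.

[SW78] R. Street and R. Walters, *Yoneda structures on 2-categories*, J. Algebra 50 (1978), 350–379.

[Wal18] C. Walker, *Yoneda structures and KZ doctrines*, J. Pure Appl. Algebra 222 (2018), 1375–1387.

[Web07] M. Weber, *Yoneda structures from 2-toposes*, Appl. Categ. Structures 15 (2007), 259–323.

[Woo82] R. J. Wood, *Abstract proarrows I*, Cahiers Topologie Géom. Différentielle 23 (1982), 279–290.
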